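\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Bd}{\partial}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{Normal forms of 1-bridge torus knots via midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is a 1-bridge torus knot if a Heegaard torus divides it into
two trivial arcs. Choi and Ko showed that such a knot has a Conway's
normal form, a word in a free subgroup of rank three in the mapping
class group of a two-punctured torus, and they computed from this
word the first homology of the double branched cover. We give short
proofs of these results that use no presentation of a braid group.
When two points move on a torus, we hold their midpoint fixed, and the
motion becomes a loop in a four-punctured sphere. The same device
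yields the classification of arcs by Schubert's normal forms.
\end{abstract}

\maketitle

\section{Introduction}
Knots in a 3-manifold can be sorted by the number of bridges they need
over a Heegaard surface of a given genus \cite{doll}. Two bridges over
a sphere give the 2-bridge knots, for which Schubert and Conway found
the two classical normal forms. One bridge over a torus gives the
\emph{1-bridge torus knots}, or \emph{$(1,1)$-knots}. Such a knot lies
in a union of two solid tori and meets each of them in a
\emph{trivial arc}, that is, an arc of the boundary pushed into the
interior with its ends fixed.

Choi and Ko \cite{choi-ko} carried both normal forms over to this
family. Their Conway's normal form is a word in three mapping classes
$\sigma$, $h_\ell$, $h_m$ of a two-punctured torus. They proved that
every 1-bridge torus knot has one and that the three classes generate
a free group, and they obtained a formula for the first homology of
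the double branched cover \cite[Theorems 4.3, 4.4 and 4.7]{choi-ko}.
Their proof starts from Birman's presentation of the braid group of the
torus and goes through a Reidemeister--Schreier computation with twelve
relators. The homology is then found by multiplying $4\times4$ matrices.

Several related descriptions have appeared since. Cattabriga and
Mulazzani \cite{cat-mul1,cat-mul3} represent 1-bridge torus knots by a
free group of rank two, and Cho and McCullough \cite{cho-mcc} use the
two-string braid group of the torus modulo its center. Both rely on
presentations of that braid group. Fr\'{\i}as \cite{frias} holds one
string fixed and follows the other in a punctured plane.

In this paper we hold fixed the \emph{midpoint} of the two strings.
They are then at opposite points $\pm u$ of the torus, and such pairs
form a four-punctured sphere. The standard free generators of its
fundamental group turn out to be $\sigma$, $h_\ell$ and $h_m$. The only
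obstruction to fixing the midpoint is a homology class modulo 2, and
this class is adjusted by rotating the solid tori. In the double cover
each generator lifts to a single Dehn twist, and the homology is
found by following one vector in $\Z^2$.

The ingredients are classical. Taking the difference of two points is
the usual way to split the pure braid group of the torus (see, for
example, \cite{gon-gua-laa}). The two-string braid group modulo its
center is known to be the orbifold group of a punctured torus modulo
$\pm1$, a free product of three groups of order two (see
\cite{cherednik}), and freeness could also be deduced from that. The
use of involutions and of lifts of half twists goes back to Birman and
Hilden \cite{bir-hil}, and we detect a pushed point by its action on
a fundamental group as in \cite[Section 4.2]{farb-mar}. Our
contribution is to identify the group of Choi and Ko directly with the
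fundamental group of the four-punctured sphere, which makes the
computations unnecessary.

Section 2 contains this identification. In Section 3 we deduce the
main theorems, on the Conway's normal form and on the double cover.
Section 4, which is not needed for them, applies the same argument to
the Schubert's normal form \cite[Theorem 2.3]{choi-ko}. No result of
\cite{choi-ko} is used. We do not discuss the algorithms given there
for counting components and for presenting knot groups.

\section{Two points in a torus}
Let $T=\R^2/\Z^2$ with its usual orientation. We identify $H_1(T)$ with
$\Z^2$ and put $\ell=(1,0)$ and $m=(0,1)$. The punctures are
$x=(\frac14,\frac14)$ and $y=-x$, and we use the same letters for these
points of $\R^2$ and for their images in $T$. Let $M(1,2)$ be the
mapping class group of $(T,\{x,y\})$ and let $j_*\colon M(1,2)\to M(1,0)$
forget the punctures. As in \cite{choi-ko}, products are read from left
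to right, so that $fg=g\circ f$.

An element of $\ker j_*$ is the end $f_1$ of an isotopy $f_\theta$,
$0\le\theta\le1$, of $T$ with $f_0=\mathrm{id}$. The loop of unordered
pairs $f_\theta\{x,y\}$ is called the \emph{trace} of the isotopy. We
use the standard consequence of isotopy extension that every loop of
pairs of distinct points based at $\{x,y\}$ is a trace, that the class
of $f_1$ depends only on the homotopy class of the trace, and that
products of loops give products of mapping classes
\cite{birman}, \cite[Section 9.1]{farb-mar}.

\subsection{Three half twists}
For $w=0,\ell,m$, let $e_w$ be the image in $T$ of the segment from $x$
to $w-x$. It is an arc from $x$ to $y$ with midpoint $w/2$, and the
three arcs meet only at their ends. Let $\sigma$ be the clockwise half
twist along $e_0$. For $w=\ell,m$, let $\tau_w$ slide $x$ along the loop
$x+\theta w$ while $y$ stays fixed. Following \cite{choi-ko}, let $H$ be
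the subgroup of $\ker j_*$ generated by
$$
\sigma,\qquad h_\ell=\tau_\ell\sigma^{-1}\tau_\ell^{-1},\qquad
h_m=\tau_m\sigma\tau_m^{-1}.
$$
The slide $\tau_w^{-1}$ drags $e_0$ to the segment from $y$ to $x-w$,
which is $e_w$. So $h_\ell$ is the counterclockwise half twist along
$e_\ell$, and $h_m$ is the clockwise half twist along $e_m$.

Let $P=\frac12\Z^2/\Z^2$ be the set of the four points $u\in T$ with
$u=-u$. Then $Q=(T-P)/\pm1$ is a four-punctured sphere. A point of $Q$
is a pair $\{u,-u\}$ of distinct points of $T$, so a loop in $Q$ based
at $\{x,y\}$ is a trace. This gives a homomorphism
$$
\Phi\colon\pi_1(Q)\to\ker j_*.
$$
The arcs $e_0,e_\ell,e_m$ project to three arcs from the base point to
three of the punctures, disjoint except at the base point. So $\pi_1(Q)$
is freely generated by three loops that run along these arcs, go once
around the puncture, and return. Along the loop for $e_w$, the points
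$\pm u$ approach $w/2$ from the two ends of $e_w$, make a half turn about
it, and move out to the opposite ends. This is the trace of a half twist
along $e_w$. Hence, when the loops are suitably oriented,
\begin{equation}\label{eq:basis}
\text{$\Phi$ sends a free basis of $\pi_1(Q)$ to $\sigma$, $h_\ell$, $h_m$.}
\end{equation}

\subsection{Fixing the midpoint}
For $f\in\ker j_*$, choose a lift $\hat f\colon\R^2\to\R^2$ and put
$$
\nu(f)=\hat f(x)+\hat f(y)\in\Z^2/2\Z^2=H_1(T;\Z_2).
$$
Lifts commute with integer translations and two lifts differ by such a
translation, so $\nu$ is a well-defined homomorphism. Since $x+y=0$, the
value $\nu(f)$ is the total displacement modulo 2 of the two points along
any trace for $f$. In particular $\nu(\tau_\ell)=\ell$ and $\nu(\tau_m)=m$.

\begin{lem}\label{lem:mid}
$H$ is the kernel of $\nu$, and it is freely generated by $\sigma$,
$h_\ell$ and $h_m$.
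\end{lem}
\begin{proof}
By (\ref{eq:basis}), we must show that $\Phi$ has the image $\ker\nu$ and
is injective.

The displacements of $u$ and $-u$ cancel, so $\nu$ vanishes on the image
of $\Phi$. Conversely, suppose $\nu(f_1)=0$. Lift the trace of $f_\theta$
to paths $x_\theta$, $y_\theta$ in $\R^2$ starting at $x$, $y$, and put
$$
c_\theta=\tfrac12(x_\theta+y_\theta),\qquad
u_\theta=\tfrac12(x_\theta-y_\theta).
$$
Then $c_0=0$, and $c_1\in\Z^2$ because $\nu(f_1)=0$. So $f_\theta-c_\theta$
is another isotopy of $T$ from the identity to $f_1$. Its trace is
$\{u_\theta,-u_\theta\}$, which is a loop in $Q$.

Now suppose that an isotopy $f_\theta$ has the trace
$\{u_\theta,-u_\theta\}$ with $u_0=x$, and that $f_1$ is trivial in
$M(1,2)$. Then $f_1$ fixes $x$, so $u_\theta$ is a loop in $T-P$. The
isotopy $f_\theta+u_\theta-x$ also goes from the identity to $f_1$. It
keeps $y$ fixed and moves $x$ along the loop $2u_\theta-x$. Therefore
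$f_1$ acts on $\pi_1(T-\{y\},x)$ as conjugation by this loop. This action
is trivial and a free group of rank two has trivial center, so
$2u_\theta-x$ is null-homotopic in $T-\{y\}$. Since $u\mapsto2u-x$ is a
covering map $T-P\to T-\{y\}$, the loop $u_\theta$ is null-homotopic in
$T-P$, and so is its image in $Q$.
\end{proof}

\section{Conway's normal forms and double covers}

\subsection{The normal form of a knot}
For coprime integers $p$, $q$, write $L(p,q)=V_1\cup V_2$, where $V_1$
and $V_2$ are solid tori with the common boundary $T$ and with meridians
$\mu_1=m$ and $\mu_2=p\ell+qm$. This includes $L(1,0)=S^3$ and
$L(0,1)=S^1\times S^2$. Bridge positions refer to this splitting. Let
$t_i$ be the arc $e_0$ pushed into $V_i$. For $f\in\ker j_*$, glue
$\Bd V_2$ to $\Bd V_1$ by $f$. The result is again $L(p,q)$, and it
contains the knot $K(f)=t_1\cup t_2$. We say that $K(f)$ has the
\emph{Conway's normal form}
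$$
[(a_n,b_n,a_{n-1},b_{n-1}),\ldots,(a_2,b_2,a_1,b_1)]_\delta,
$$
where $n\ge2$ is even and $\delta=0$ or $1$, if
\begin{equation}\label{eq:conway}
f=\tau_\ell^{\delta}\,(\sigma^{-b_1}h_m^{a_1}\sigma^{-b_2}h_\ell^{a_2})\cdots
(\sigma^{-b_{n-1}}h_m^{a_{n-1}}\sigma^{-b_n}h_\ell^{a_n}).
\end{equation}
Exponents may be zero, so every element of $\tau_\ell^\delta H$ can be
written in this way.

\begin{lem}\label{lem:rotate}
For $i=1,2$, there is $g_i\in\ker j_*$ with $\nu(g_i)=\mu_i$ that extends
to a homeomorphism of $(V_i,t_i)$.
\end{lem}
\begin{proof}
Any two arcs in $T$ are ambient isotopic. So we may identify $V_i$ with
$D^2\times S^1$ in such a way that $e_0$ is half of the boundary of a
meridian disk and $t_i$ is the diameter with the same ends. Rotate the
factor $D^2$ through the angle $\pi$. This isotopy returns $t_i$ to
itself, and the paths of $x$ and $y$ together form one meridian.
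\end{proof}

\begin{thm}\label{thm:conway}
Each 1-bridge torus knot in $L(p,q)$ has a Conway's normal form, and
$\delta$ can be taken to be $0$ when $p$ is odd. The form is unique as an
element of $H$, that is, the mapping class \textup{(\ref{eq:conway})}
determines $\delta$ and the freely reduced word in $\sigma$, $h_\ell$, $h_m$.
\end{thm}
\begin{proof}
Let $K$ be such a knot. Since $K\cap V_i$ is a trivial arc, it equals
$\varphi_i(t_i)$ for a homeomorphism $\varphi_i$ of $V_i$ isotopic to the
identity. So $K$ is equivalent to $K(f)$, where
$f=\varphi_1^{-1}\circ\varphi_2|_T\in\ker j_*$. By Lemma~\ref{lem:rotate},
the knot is unchanged if $f$ is replaced by $fg_1$ or $g_2f$. These moves
add $m$ and $p\ell+qm$ to $\nu(f)$. With the first we can arrange that
$\nu(f)=\delta\ell$, and with both we can arrange that $\nu(f)=0$ if $p$
is odd. Then $\tau_\ell^{-\delta}f\in\ker\nu=H$ by Lemma~\ref{lem:mid}.
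Finally, $\nu(f)$ determines $\delta$, and the reduced word is unique
because $H$ is free on the three generators.
\end{proof}

As in \cite{choi-ko}, uniqueness refers to the mapping class. The knot
does not determine the word, since $K(\sigma)=K(1)$ for example.

\subsection{The homology of the double cover}
From now on let $K=K(f)$ with $f$ as in (\ref{eq:conway}) and $\delta=0$.
Cut $V_i$ along the disk between $t_i$ and $e_0$ and glue two copies
crosswise. This gives a double cover $\Sigma_i$ of $V_i$ branched along
$t_i$. It is a handlebody of genus two, and a meridian disk of $V_i$ that
misses the cut lifts to a complete pair of meridian disks. Both
handlebodies are bounded by the surface $F$ made from two copies of $T$
slit along $e_0$. So
$$
H_1(F)=H_1(T)\oplus H_1(T),
$$
where the summands are orthogonal for the intersection form and are
exchanged by the covering involution. The meridians of $\Sigma_i$ have
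the classes $(\mu_i,0)$ and $(0,\mu_i)$.

The preimage of $e_w$ in $F$ is a simple closed curve $\tilde e_w$. A disk
around $e_w$ lifts to an annulus around $\tilde e_w$, and the
counterclockwise half twist of the disk lifts to the right-handed Dehn
twist of the annulus \cite[Section 9.4]{farb-mar}. Thus $\sigma$,
$h_\ell$, $h_m$ lift to Dehn twists $\tilde\sigma$, $\tilde h_\ell$,
$\tilde h_m$. Let $\tilde f$ be the word (\ref{eq:conway}) in these lifts.
It covers $f$, so
$$
X=\Sigma_1\cup_{\tilde f}\Sigma_2
$$
is a genus two Heegaard splitting of a double cover of $L(p,q)$ branched
along $K$. This is the cover of \cite[Theorem 4.4]{choi-ko}, and we call
it the cover \emph{associated with} the normal form.

\begin{lem}\label{lem:action}
For $(\alpha,\beta)\in H_1(F)$, the three lifts preserve $\alpha+\beta$.
They act on $\alpha-\beta=\xi\ell+\eta m$ by
$$
\tilde\sigma\colon(\xi,\eta)\mapsto(\xi,\eta),\qquad
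\tilde h_m\colon(\xi,\eta)\mapsto(\xi,\eta+2\xi),\qquad
\tilde h_\ell\colon(\xi,\eta)\mapsto(\xi+2\eta,\eta).
$$
\end{lem}
\begin{proof}
The curve $\tilde e_0$ separates $F$. For $w=\ell,m$, the curve
$\tilde e_w$ runs along $e_w$ in one sheet and back in the other, and
$e_w\cup e_0$ has the class $\pm w$. So $\tilde e_w$ has the class
$\pm(w,-w)$ in all three cases. A right-handed Dehn twist along $c$ sends
$v$ to $v+(c\cdot v)c$, where $\ell\cdot m=1$. For $c=\tilde e_w$, it
therefore preserves $\alpha+\beta$ and sends $d=\alpha-\beta$ to
$d+2(w\cdot d)w$. The twist $\tilde h_\ell$ is right-handed and
$\tilde h_m$ is left-handed, which gives the formulas.
\end{proof}

Define
$$
z_0=q,\qquad z_1=p,\qquad z_{i+1}=2a_iz_i+z_{i-1}.
$$
For $i=1,2$, let $z^{(i)}_{n+1}$ be the sum of all the terms obtained from
the product $(2a_i)(2a_{i+1})\cdots(2a_n)$ by striking out zero or more
disjoint pairs of adjacent factors, an empty product being $1$. These are
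the sums in \cite[Proposition 4.6]{choi-ko}, and Euler's rule for
continuants gives
\begin{equation}\label{eq:euler}
z_{n+1}=pz^{(1)}_{n+1}+qz^{(2)}_{n+1}.
\end{equation}
Indeed this holds for $n=1,2$, and sorting the terms by whether the last
factor is struck out shows that both sums obey the recursion. Since our
$n$ is even, $z^{(1)}_{n+1}$ is odd and $z^{(2)}_{n+1}$ is even.

\begin{thm}\label{thm:homology}
Let $X$ be the double branched cover of $L(p,q)$ associated with the
Conway's normal form
$[(a_n,b_n,a_{n-1},b_{n-1}),\ldots,(a_2,b_2,a_1,b_1)]_0$. Then
$H_1(X)\cong\Z_{k_1}\oplus\Z_{k_2}$, where
$$
k_1=\gcd(p,\tfrac12z^{(2)}_{n+1})=\gcd(p,\tfrac12z^{(2)}_{n+1},z_{n+1}),
\qquad k_2=|pz_{n+1}|/k_1.
$$
Here $\Z_0=\Z$, and $k_2=0$ if $k_1=0$.
\end{thm}
\begin{proof}
Write $z=z_{n+1}$ and $\tilde f_*(\mu_2,0)=(\alpha,\beta)$. By the covering
involution, $\tilde f_*(0,\mu_2)=(\beta,\alpha)$. For $(\mu_2,0)$, the sum
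and the difference of the two components are both $(p,q)=(z_1,z_0)$. By
Lemma~\ref{lem:action}, the sum never changes, while the successive
letters $\tilde h_m^{a_1},\tilde h_\ell^{a_2},\ldots$ turn the difference
into $(z_1,z_2),(z_3,z_2),\ldots,(z_{n+1},z_n)$. So the
$\ell$-coordinates of $\alpha$ and $\beta$ are $\frac12(p+z)$ and
$\frac12(p-z)$. The meridians of $\Sigma_1$ kill the $m$-coordinates, and
hence $H_1(X)$ has the presentation matrix
$$
\frac12\begin{bmatrix}p+z&p-z\\p-z&p+z\end{bmatrix}.
$$
Its determinant is $pz$. By (\ref{eq:euler}) and the parities above, the
greatest common divisor of its entries is
$$
\gcd(p,\tfrac12(z-p))=\gcd(p,\tfrac12qz^{(2)}_{n+1})
=\gcd(p,\tfrac12z^{(2)}_{n+1}),
$$
and this number divides $z$. These two invariants determine the Smith
normal form.
\end{proof}

\begin{coro}
In $S^3$, the group $H_1(X)$ is cyclic of order $|z^{(1)}_{n+1}|$.
\end{coro}

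For $[(3,0,1,0),(-1,0,1,0)]_0$ in $S^3$, the sequence $z_i$ is
$0,1,2,-3,-4,-27$. So $H_1(X)\cong\Z_{27}$, as found in \cite{choi-ko}.

We remark that Theorem~\ref{thm:homology} accounts for every double cover
branched along a 1-bridge torus knot $K$. Such covers exist exactly when
$K$ is null-homologous modulo 2, and then they are counted by
$H^1(L(p,q);\Z_2)$. If $p$ is odd, there is one cover and we may take
$\delta=0$. Suppose $p$ is even. Modulo 2, the knot $K(f)$ is homologous
to the cycle $e_0+f(e_0)$ on $T$, whose class is $\nu(f)=\delta\ell$. So
there is no cover if $\delta=1$. If $\delta=0$, there are two, and they
are distinguished by whether a longitude of $V_1$ that misses $e_0$ lifts
to a closed curve. Now $g_2fg_1$ also lies in $\ker\nu=H$, and $g_1$
exchanges $e_0$ with the other half of a meridian, which this longitude
crosses an odd number of times. Hence the two covers are associated with
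$f$ and $g_2fg_1$. They may have different homology. For the trivial knot
in $L(2,1)$ they are $L(2,1)\#L(2,1)$ and $S^1\times S^2$. So the cover in
\cite[Theorem 4.7]{choi-ko} must be understood as the associated one.

\section{Arcs in a torus and Schubert's normal forms}
The knot $K(f)$ can also be drawn as the arc $\gamma=f(e_0)$ on $T$
together with the bridge $t_1$. Choi and Ko classify such arcs up to
isotopies fixing $x$ and $y$ and exchanges of $x$ and $y$ along the
meridian $e_0\cup e_m$. We allow an exchange along either half of this
meridian. Thus two arcs from $x$ to $y$ are \emph{equivalent} if their
isotopy classes are related by the group $G$ generated by $\sigma$ and
$h_m$. Both generators extend over $(V_1,t_1)$, so equivalent arcs give
equivalent knots. The shape of an arc is found by the usual cutting
argument, as in \cite{choi-ko,cat-mul2}. The midpoint then tells us when
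two shapes are equivalent.

\subsection{An invariant of arcs}
Let $W=[-\frac12,\frac12]\times\R$ and let $C$ be the image of $\Bd W$ in
$T$. It is a meridian disjoint from $e_0\cup e_m$.

\begin{lem}\label{lem:strip}
If $f\in\ker j_*$ preserves $C$ and $\nu(f)=0$, then $f\in G$.
\end{lem}
\begin{proof}
The mapping class group of an annulus is generated by a Dehn twist, and
$f$ acts trivially on $H_1(T)$. So $f$ is joined to the identity by
homeomorphisms preserving $C$. In the proof of Lemma~\ref{lem:mid}, the
paths $x_\theta$, $y_\theta$ then stay in the interior of $W$, and so does
$u_\theta$. Thus the loop lies in $(T-C-P)/\pm1$. This is a two-punctured
disk whose fundamental group is generated by the loops for $e_0$ and $e_m$.
\end{proof}

An arc that misses $C$ is carried to $e_0$ by the end $f$ of an isotopy
supported off $C$. One of $f$ and $f\tau_m^{-1}$ lies in $G$, so the arc
is equivalent to $e_0$ or $e_m$. As in \cite{choi-ko}, we set these arcs
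aside.

Let $\gamma$ be any other arc, isotoped to meet $C$ minimally, in $N\ge1$
points. Cut $T$ along $C$ to get an annulus. The pieces of $\gamma$ are two
\emph{tails} ending at the punctures, \emph{stripes} joining the two
boundary circles, and \emph{rainbows} with both ends on one circle. By
minimality, the disk cut off by a rainbow contains a puncture, and so it
contains the tail of that puncture. If both tails ended on one circle, the
other circle would meet only stripes and would have fewer endpoints, which
is impossible. So each circle has one tail with rainbows nested around it.
Counting endpoints shows that both circles have the same number $r$ of
rainbows. There are $k=N-2r-1$ stripes.

Lift this picture to $W$. Number the endpoints on each edge consecutively
upward, giving equal numbers to points at equal heights. A \emph{block}
consists of the $2r+1$ endpoints of a tail and its rainbows. The tails of
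the points $x,y\in W$ determine a block $A$ on the left edge and a block
$B$ on the right edge. Let $S$ be the number of stripes that pass above $A$
and below $B$, minus the number that pass below $A$ and above $B$. Let $D$
be the number at the center of $B$ minus the number at the center of $A$.
Replacing $B$ by $B+m$ would add $(k,N)$ to $(S,D)$.

\begin{lem}\label{lem:invariant}
Two such arcs $\gamma$, $\gamma'$ are equivalent if and only if $r=r'$,
$k=k'$ and $(S,D)\equiv(S',D')$ modulo $2(k,N)$.
\end{lem}
\begin{proof}
Suppose that $f\in\ker j_*$ preserves $C$ and sends $\gamma$ to $\gamma'$.
Then $r=r'$ and $k=k'$. A lift of $f$ preserving $W$ sends $A$, $B$ to
$A'+im$, $B'+jm$ for some integers $i$, $j$, and so
\begin{equation}\label{eq:shift}
\nu(f)=(i+j)m,\qquad (S,D)=(S',D')+(j-i)(k,N).
\end{equation}
If the arcs are equivalent, we can find such an $f$ in $G$. Indeed, elements
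of $G$ have representatives fixing $C$, and two isotopic arcs in minimal
position with $C$ are related by a homeomorphism that preserves $C$ and is
isotopic to the identity relative to the punctures
\cite[Lemma 2.9]{farb-mar}. Since $\nu(f)=0$, the integer $j-i$ is even.

Conversely, suppose $r=r'$, $k=k'$ and $(S,D)=(S',D')+j(k,N)$ with $j$ even.
Map both edges of $W$ by one increasing homeomorphism that commutes with
translation by $m$, matches the endpoints of the two pictures, and sends
$A$ to $A'$. By the equation for $D$, it sends $B$ to $B'+jm$. By the
equation for $S$, it sends the two ends of each stripe to the two ends of
a stripe. So it extends periodically over the arcs and then over the
complementary regions. The resulting $f\in\ker j_*$ preserves $C$, sends
$\gamma$ to $\gamma'$, and has $\nu(f)=0$. By Lemma~\ref{lem:strip}, it lies
in $G$.
\end{proof}

\subsection{The normal form of an arc}
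Let $r,s,t\ge0$ and $\rho$ be integers and let $\epsilon=\pm1$. The
\emph{Schubert's normal form} $(r,s,t,\rho)_\epsilon$ is the picture with
$r$ rainbows on each side and with
$$
k=s+t,\qquad S=\epsilon s,\qquad D=\epsilon s-\rho.
$$
Thus $s$ stripes pass between the two blocks on one side and $t$ on the
other, the latter descend by $\rho$ places, and $\epsilon$ tells which block
is higher. This is the curve of \cite{choi-ko}. By Lemma~\ref{lem:invariant},
arcs with the same normal form are equivalent.

\begin{thm}\label{thm:schubert}
Let $\gamma$ be an arc from $x$ to $y$ that is not equivalent to $e_0$ or
$e_m$. Then $\gamma$ is equivalent to an arc in a Schubert's normal form
$(r,s,t,\rho)_\epsilon$, and the form is unique if $s$ and $t$ are nonzero.
If $s=0$, the form $(r,0,t,\rho)_{-\epsilon}$ represents $\gamma$ as well.
If $t=0$, so does $(r,s,0,\rho+2\epsilon(2r+1))_{-\epsilon}$.
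\end{thm}
\begin{proof}
The slides $\tau_m^{\pm2}$ lie in $G$ by Lemma~\ref{lem:strip}, and they
change $(S,D)$ by $\pm2(k,N)$ by (\ref{eq:shift}). So we can arrange that
$|S|\le k$, which is automatic when $k=0$. Put $S=\epsilon s$ with $s\ge0$,
$t=k-s$ and $\rho=S-D$. If $0<s<k$, then $S$ is the only member of its class
modulo $2k$ in $[-k,k]$, and its sign is determined. So the form is unique
by Lemma~\ref{lem:invariant}. If $s=0$, either sign may be used. If $t=0$,
we may replace $(\epsilon k,D)$ by $(-\epsilon k,D-2\epsilon N)$, and this
increases $\rho$ by $2\epsilon(N-k)=2\epsilon(2r+1)$.
\end{proof}

\end{document}
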